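\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\tikzset{over/.style={preaction={draw=white,line width=6pt}}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{A Short Proof of the Representation Theorem for Looms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hugelmeyer extended Goussarov's theorem to abstract diagram systems, and applied it to show that the finite type groups of delta moves are finitely generated. The difficult step is to represent a knot of unknotting number $n$ by a diagram called a loom, using exactly $n$ bars. We give a direct proof of this step, which puts the knot in loom position by a few isotopies and needs no calculus of moves. We include proofs of the generalized Goussarov theorem and of finite generation, so that the account is self-contained.
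\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof that \emph{looms} form a diagram system for delta moves. Counting subdiagrams produces finite type invariants, as was shown for Gauss diagrams in \cite{GPV} and for clasp diagrams in \cite{MP}. In \cite{H}, Hugelmeyer formulated this principle for arbitrary diagram systems, and introduced looms in order to apply it to a finite type theory of delta moves, a relative of the theory studied in \cite{S}. He proved that a knot of unknotting number $n$ is represented by a loom with $n$ bars, and deduced that the universal group of this theory is finitely generated in each rank. We reprove this chain of results, Theorems 1--5 of \cite{H}. The part of \cite{H} on virtual transverse knots is a separate application, which we do not discuss.

Nearly all the work lies in the representation theorem. The only earlier proof we know is the one in \cite{H}, which carries the threads of a loom through an arbitrary isotopy of the unknot. It requires two auxiliary kinds of diagram, comb diagrams and twisted looms, a list of some twenty moves, and four lemmas of rewriting identities checked by pictures. We use none of these. The knot is encoded by an unknot with $n$ arcs attached, and we first remove all crossings among the arcs. They can then be lifted to a trivial braid, and the unknot breaks into pieces that are monotone in the direction of that braid. Each piece is determined by a word in a free group, and the letters of the word are the threads of a loom. Framings are ignored until the end, where they are corrected using one linking number per bar.

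The ingredients are familiar, and our contribution is to combine them in this way. Sliding a crossing off the end of an arc is the usual route to meander diagrams \cite{BM,EHLN}. In \cite{EHLN}, such diagrams are further converted into braids with only one moving strand, which is close in spirit to our Lemma \ref{wall}. Reading a monotone strand as a word in a free group goes back to Artin \cite{A}, and pure braids were used to construct clasp diagrams in \cite{MP}. The argument of Section 2 is a streamlined form of those in \cite{GPV,MP,H}. Our Lemma \ref{parallel}, and the deductions of Theorems \ref{system} and \ref{finite} from Theorem \ref{loom}, follow \cite{H}.

\section{Finite type groups of diagram systems}

We start with the definitions we need from \cite{H}. A \emph{cubical complex} $X$ has a set $X_m$ of $m$-cells for each $m\geq 0$. An $m$-cell has coordinates labeled $1,\dots,m$. Setting some of them to $0$ or $1$ and renumbering the others gives a \emph{face}, and these operations compose as they do for the cube $\{0,1\}^m$. The \emph{rank $n$ finite type group} $U_n(X)$ is the free abelian group on $X_0$, modulo the alternating sum of the corners of each $(n+1)$-cell.

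\begin{dfn}
A \emph{diagram category} is a category $D$ with a faithful functor $F$ to finite sets and injections, such that each subset $S\subseteq F(a)$ is the image of an arrow $a_S\to a$, unique up to isomorphism over $a$. We call $a_S$ a \emph{subdiagram} of $a$, and $|F(a)|$ the \emph{order} of $a$. Uniqueness gives $(a_S)_T\cong a_T$ for $T\subseteq S$.

An $m$-cell of the cubical complex $D^\Box$ is an isomorphism class of diagrams $a$ with $m$ labeled elements of $F(a)$. Setting a coordinate to $0$ deletes the corresponding element, and setting it to $1$ keeps the element but drops its label. A \emph{diagram system} for $X$ is a map $\varepsilon:D^\Box\to X$ that commutes with faces and is onto on $0$-cells.
\end{dfn}

Write $Ab(D_{\leq n})$ for the free abelian group whose basis is the set of diagrams of order at most $n$, up to isomorphism.

\begin{thm}[Generalized Goussarov theorem]\label{gous}
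Let $D$ be a diagram category.
\begin{itemize}
\item[1)] In $U_n(D^\Box)$, every diagram is an integer combination of its subdiagrams of order at most $n$. Hence, for a diagram system $\varepsilon:D^\Box\to X$, the images of the diagrams of order at most $n$ generate $U_n(X)$.
\item[2)] The formula $s(a)=\sum_{H\subseteq F(a),\,|H|\leq n}a_H$ defines an isomorphism $U_n(D^\Box)\to Ab(D_{\leq n})$.
\end{itemize}
\end{thm}

\begin{proof}
The relations of $U_n(D^\Box)$ are the sums
$$\sum_{T\subseteq S}(-1)^{|T|}a_{F(a)\setminus T},\qquad S\subseteq F(a),\quad |S|=n+1.$$
Each expresses $a$ through proper subdiagrams, so (1) follows by induction on the order. When we apply $s$ to such a sum, a subset $H$ contributes $a_H$ with coefficient $\sum_{T\subseteq S\setminus H}(-1)^{|T|}$. This vanishes because $S\setminus H$ is nonempty, so $s$ is well defined. The natural map $j:Ab(D_{\leq n})\to U_n(D^\Box)$ is onto by (1), and $sj$ is bijective because $sj(a)$ equals $a$ plus terms of lower order. Thus $j$ and $s$ are both bijective.
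\end{proof}

\section{Looms and delta moves}

Our knots are oriented, piecewise linear, and lie in $S^3$. A \emph{band} on a knot is a rectangle meeting it in two opposite sides, the \emph{ends}, and oriented so that both ends run with the knot. \emph{Clasp surgery} pushes the ends together along the band and hooks them, making two crossings of a chosen sign. Any crossing change is a clasp surgery, on a short band placed beside the crossing between an incoming and an outgoing strand. Disjoint bands are \emph{parallel} if they can be numbered so that their ends occur along the knot in the order $1,\dots,n,n,\dots,1$.

\begin{dfn}
A \emph{loom} with $n$ bars and $m$ threads is a word made of $n$ bar symbols $|_\pm$ and $m$ thread symbols $\sigma_i^j$. Here $\sigma\in\{+,-,0\}$, the \emph{target} $i$ lies in $\{1,\dots,n\}$, and the \emph{heights} $j$ run through $1,\dots,m$ once each.
\end{dfn}

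The knot of a loom is described in \cite{H} with a picture, which we now put in coordinates. Let $Q=[0,n+1]\times[0,1]\times[0,1]$. We call $z$ the \emph{level}, the face $y=0$ the \emph{wall}, and the face $y=1$ the \emph{back}. Diagrams are projections to the $xy$-plane, seen from above. The \emph{frame} is the boundary of the rectangle $Q\cap\{y=z\}$. Its side $L$ on the $x$-axis is oriented by increasing $x$. The $i$-th \emph{bar} is the segment $\{(i,t,t):0\leq t\leq 1\}$, and we thicken it within the rectangle to a narrow band.

Given a loom $\ell$, assign to its threads short disjoint intervals of $L$, placed among the bars as in the word, and levels in $(0,1)$, ordered by height. Replace each interval by a loop whose two legs climb the wall to the assigned level, run side by side at that level straight to the target band, and join on its far side. If the symbol is $+$ or $-$, give the legs a small half twist of that sign. At each level the bars lie on a line parallel to the wall, so the legs meet no other bar. We obtain an unknot with $n$ parallel bands, denoted $\beta(\ell)$; see Figure \ref{ex}. Clasp surgery on the bands, with the signs of the bar symbols, gives the knot $k(\ell)$.

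\begin{figure}[h]
\caption{\label{ex}The banded unknot of the loom $0_2^1\;|_\pm\;|_\pm\;+_1^2$, with the bands in gray.}
\centering
\begin{tikzpicture}[thick,scale=1.1]
\draw (3.6,1.1)--(4.4,1.1)--(4.4,.8)--(4.2,.8);
\draw (2.4,2)--(1.6,2)--(1.6,1.7)--(1.8,1.7);
\draw[over,gray,line width=2pt] (2,0)--(2,2.6) (4,0)--(4,2.6);
\draw[over] (.7,0)--(.7,1.1)--(3.6,1.1) (4.2,.8)--(1,.8)--(1,0);
\draw[over] (4.9,0)--(4.9,.25)--(5.3,.75)--(5.3,2)--(2.4,2);
\draw[over] (1.8,1.7)--(4.9,1.7)--(4.9,.75)--(5.3,.25)--(5.3,0);
\draw (.7,0)--(0,0)--(0,2.6)--(6,2.6)--(6,0)--(5.3,0) (1,0)--(4.9,0);
\end{tikzpicture}
\end{figure}

\begin{thm}\label{loom}
Every knot of unknotting number $n$ is $k(\ell)$ for a loom $\ell$ with exactly $n$ bars.
\end{thm}

We postpone the proof to the end of the section, and first draw the consequences for delta moves.

\begin{dfn}
An $m$-cell of the complex $K^\Delta$ is an isotopy class of knots with disjoint signed bands, where now the knot also runs from side to side across the bands. It does so in $m$ labeled arcs, with at least one in each band. Setting a coordinate to $0$ or $1$ pushes the corresponding arc off its band, to the positive or negative side respectively. Whenever a band is left with no arcs, we perform its clasp surgery. Thus the $0$-cells are knots, and an edge passes a strand through a clasp, which is a \emph{delta move}.
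\end{dfn}

Looms form a diagram category $LM$, in which $F(\ell)$ is the set of threads, and subdiagrams are obtained by deleting threads and renumbering the heights. As in \cite{H}, we identify looms that differ by an untargeted bar at either end of the word. The clasp of such a bar untwists at the side of the frame, so this does not affect the constructions below.

\begin{thm}\label{system}
The map $k$ extends to a diagram system $LM^\Box\to K^\Delta$.
\end{thm}

\begin{proof}
Given a loom with $m$ labeled threads, omit the clasp surgeries on their targets, and shorten each labeled loop until its tip lies across its band. This is an $m$-cell of $K^\Delta$. Pushing a tip to the negative side $y>z$ restores the loop. Pushing it to the positive side frees the loop, which then retracts along its own level and down the wall. Hence the construction commutes with faces. It is onto on $0$-cells by Theorem \ref{loom}.
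\end{proof}

\begin{thm}\label{finite}
The group $U_n(K^\Delta)$ is generated by the knots of the finitely many looms with at most $n$ bars and at most $n$ threads.
\end{thm}

\begin{proof}
By Theorems \ref{gous} and \ref{system}, it is generated by the knots of looms with at most $n$ threads. Such a knot has unknotting number at most $n$: after one crossing change in each targeted clasp, the loops retract and the remaining clasps untwist. By Theorem \ref{loom}, it is also the knot of a loom with at most $n$ bars. Now apply Theorem \ref{gous}(1) to this new loom. Deleting threads adds no bars, so the result follows.
\end{proof}

It remains to prove Theorem \ref{loom}. The empty loom handles $n=0$, so we assume $n\geq 1$.

\begin{lem}\label{parallel}
A knot $K$ of unknotting number $n$ is the result of clasp surgery on an unknot with $n$ parallel bands.
\end{lem}

\begin{proof}
Let $K=K_0,\dots,K_n$ be an unknotting sequence. Suppose that $K$ is obtained from $K_j$ by clasp surgery on $j$ bands, whose ends lie on an arc $J\subset K_j$ in the order $1,\dots,j,j,\dots,1$. The next crossing change takes place near an arc with endpoints on $K_j$. Ignoring the bands, slide these endpoints out of $J$, and then perturb the arc to miss the bands. The bands now survive on $K_{j+1}$, and the crossing change is reversed by clasp surgery on one further band. Both of its ends lie outside $J$, so it is parallel to the others. The lemma follows by induction.
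\end{proof}

The \emph{spine} of a banded unknot is the trivalent graph formed by the unknot and the cores of its bands. Fix an unknot with $n$ parallel bands. In the next three lemmas, we move its spine onto the spine of a loom.

\begin{lem}\label{slide}
The spine can be placed in $Q$ so that the following hold.
\begin{itemize}
\item[1)] The unknot is the frame with $L$ replaced by an arc $A$ along which $x$ strictly increases.
\item[2)] The $i$-th core $c_i$ runs from the point of $A$ with $x=i$, called its \emph{foot}, to $(i,1,1)$.
\item[3)] In the diagram, no core crosses itself or another core.
\end{itemize}
\end{lem}

\begin{proof}
Take an arc of the unknot containing one end of each core, and a thin ball which has this arc on its boundary and otherwise misses the spine. Identify the closure of the complement of the ball with $Q$, preserving orientations, so that the arc becomes the three sides of the frame other than $L$, with the cores ending at the points $(i,1,1)$. The rest of the unknot is an unknotted arc $A$ in $Q$, so an isotopy fixing $\partial Q$ gives (1). Since the bands are parallel, the feet occur along $A$ in the right order, and we can arrange (2).

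If some core crosses a core, follow it from its foot to the first such crossing, and call this initial segment $\alpha$. Push a thin finger of the other strand back along $\alpha$ and off past the foot, as in Figure \ref{off}. The finger stays just above $\alpha$ if the strand crossed over, and just below if it crossed under. This removes the crossing. Since $\alpha$ crosses only $A$, all the new crossings are with $A$. Repeating the move gives (3).
\end{proof}

\begin{figure}[h]
\caption{\label{off}Sliding a crossing off a foot.}
\centering
\begin{tikzpicture}[thick]
\draw (-1.3,0)--(1.3,0) node[right]{$A$};
\draw[gray] (0,0)--(0,1.7);
\node at (.25,.55) {$\alpha$};
\fill (0,0) circle (2pt);
\draw[over,gray] (-1.3,1.2)--(1.3,1.2);
\draw[->] (2.2,.7)--(3.2,.7);
\begin{scope}[xshift=5.2cm]
\draw (-1.3,0)--(1.3,0) node[right]{$A$};
\draw[gray] (0,0)--(0,1.7);
\fill (0,0) circle (2pt);
\draw[over,gray] (-1.3,1.2)--(-.4,1.2)--(-.4,-.4)--(.4,-.4)--(.4,1.2)--(1.3,1.2);
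\end{scope}
\end{tikzpicture}
\end{figure}

An \emph{excursion} over an interval $[p,q]\subset L$ is a path which climbs straight up the wall from $p$, travels through the interior of $Q$ with $z$ strictly monotone, and comes straight down the wall to $q$. Its \emph{range} is the interval of levels covered by its middle part.

\begin{lem}\label{wall}
After a further isotopy, the cores are the bars, and $A$ is obtained from $L$ by replacing finitely many disjoint intervals, containing no feet, by excursions with disjoint ranges.
\end{lem}

\begin{proof}
Changing the $z$-coordinates of the spine while keeping its diagram is an isotopy. As the cores have no crossings among themselves, we may choose their levels freely. Let $c_i$ rise strictly from its foot, staying between the levels $(i-1)/n$ and $i/n$ until it reaches the back, and then let it run straight up to $(i,1,1)$. Choose the levels along $A$ so that it passes through the feet and has the required over- and undercrossings.

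Now project to the wall instead. The image of $A$ is embedded, since $x$ increases along it. After a small perturbation, $A$ has no horizontal edges, and the images of the cores cross it in finitely many points, at distinct levels and away from its corners and the feet. Around these crossings choose short subarcs of $A$ with disjoint ranges of both $x$ and $z$. Push the rest of $A$ in the $y$-direction onto the wall, letting each subarc stretch while its crossing point stays fixed. Nothing obstructs this motion, and each foot trails its core behind it. Then push the parts of $A$ in the wall straight down to $L$, trailing vertical segments. The subarcs have become excursions with disjoint ranges.

The core $c_i$ now climbs the wall along $x=i$, crosses $Q$ without descending between the levels $(i-1)/n$ and $i/n$, and climbs the back along $x=i$. A small perturbation makes the cores a braid with respect to $z$, meeting $\partial Q$ only in its endpoints. This braid is trivial: while one strand crosses the box, the others wait next to the boundary, so it can be straightened. Hence a level-preserving isotopy of $Q$, fixed on $\partial Q$, takes the cores to the bars. Such an isotopy takes each excursion to an excursion with the same interval and range.
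\end{proof}

\begin{lem}\label{word}
A spine positioned as in Lemma \ref{wall} is isotopic to the spine of $\beta(\ell)$ for some loom $\ell$ with $n$ bars.
\end{lem}

\begin{proof}
Consider an excursion over $[p,q]$ with range $R$. At the levels in $R$, the rest of the spine meets the interior of $Q$ only in the bars. Their complement in this slab is a product $P\times R$, where $P$ is a rectangle with a row of $n$ punctures parallel to the wall. The middle part of the excursion is the graph of a path $\gamma$ in $P$ from $p$ to $q$. The graph of a path is always embedded, so homotopies of $\gamma$ with fixed endpoints give isotopies of the spine.

Treat $[p,q]$ as the base point of $P$. Then $\pi_1(P)$ is generated by the loops $g_i$ which run straight to the $i$-th puncture, circle it clockwise, and run straight back. We may therefore take $\gamma$ to be a word in the $g_i^{\pm1}$, whose $j$-th letter starts at $p_{j-1}$ and ends at $p_j$, where $p=p_0<\dots<p_r=q$. Push the junctions between the letters down the wall to $L$, and flatten each letter within its own interval of levels. The legs of a letter $g_i$ do not cross, so it is a thread of type $0$ with target $i$. The legs of a letter $g_i^{-1}$ cross once, so it is a thread of type $+$ or $-$. If the word is empty, the whole excursion retracts to $L$.

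Do this for every excursion. The resulting threads have disjoint intervals and distinct levels, so they form a loom.
\end{proof}

All that is left is to recover the bands from their cores.

\begin{proof}[Proof of Theorem \ref{loom}.]
By Lemma \ref{parallel}, the knot is obtained by clasp surgery from an unknot $B$ with $n$ parallel bands. It suffices to find a loom $\ell$ with $\beta(\ell)$ isotopic to $B$, since we can then give its bars the signs of the surgeries. By Lemmas \ref{slide}--\ref{word}, we may assume that $B$ has the same spine as some $\beta(\ell)$.

Near a vertex of the spine, a band is the cone on an arc in a small sphere. This arc joins the two points of the unknot and passes through the point of the core. It is unique up to isotopy fixing these three points, because the sphere with three marked points has trivial pure mapping class group. So we may assume that the bands of $B$ and $\beta(\ell)$ agree near the vertices, and differ only by twists about their cores. These are full twists, as all the bands respect the orientation of the unknot.

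Let $\lambda_i$ be the linking number of the two-component link obtained by replacing the ends of the $i$-th band with its two long sides, ignoring the other bands. A full twist of that band changes $\lambda_i$ by $\pm1$, according to its direction. Thus $B$ and $\beta(\ell)$ are isotopic as soon as their numbers $\lambda_1,\dots,\lambda_n$ agree.

To adjust $\lambda_i$, insert a thread of type $0$ and target $i$ immediately to the left or right of the $i$-th bar symbol, lower than all other threads. It can be drawn in a small ball about the foot, where it winds one edge of the spine once around the bar. Untwisting these two edges at the vertex removes it, so the isotopy class of the spine is unchanged. So is $\lambda_j$ for $j\neq i$, since the new loop retracts when the $i$-th band is ignored. In the link defining $\lambda_i$, the two long sides of the band point in opposite directions and lie in different components. The new loop encircles both, and belongs to the component of the side next to which it was inserted. One choice therefore raises $\lambda_i$ by one, and the other lowers it by one. After finitely many insertions, all the $\lambda_i$ agree with those of $B$, and the loom still has $n$ bars.
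\end{proof}

\end{document}
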